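# Necessary and sufficient conditions for geometric ergodicity of affine processes on cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayerhofer, Stelzer and Vestweber proved that a subcritical affine process on a proper cone is geometrically ergodic if it is irreducible and aperiodic and its jumps have second moments. We assume only that the large state-dependent jumps are integrable. We prove that a process which can reach the interior of the cone is geometrically ergodic if and only if it is subcritical, satisfies a Kalman rank condition, and has an immigration measure with a moment of some positive order. The diffusion may vanish, and the jump measures may be purely atomic and of infinite variation. On $\mathbb R_+^d$ we also remove the assumption that the interior can be reached.

## 1. Introduction

### 1.1 Setting

Let $K\subset\mathbb R^d$ be a closed convex cone with nonempty interior $K^\circ$ and $K\cap(-K)=\{0\}$. Let $K^*$ be its dual cone, and write $u\preceq v$ if $v-u\in K^*$. The scalar product is extended bilinearly to $\mathbb C^d$. An *orthogonal pair* is a pair $(u,x)\in K^*\times K$ with $\langle u,x\rangle=0$.

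Let $X$ be a conservative, stochastically continuous affine process on $K$:
$$\int e^{-\langle u,y\rangle}P_t(x,dy)=e^{-\phi_t(u)-\langle\psi_t(u),x\rangle},\qquad u\in K^*.\tag{1}$$
By [CKMT, Theorem 2.4], $X$ is Feller and
$$\partial_t\phi_t=F(\psi_t),\qquad\partial_t\psi_t=R(\psi_t),\qquad\phi_0=0,\quad\psi_0(u)=u,\tag{2}$$
where $F$ and $R$ have Lévy–Khintchine form, with a positive jump measure $m$ and a $K^*$-valued jump measure $\mu$ on $K\setminus\{0\}$. Fix $\mathbf e\in K^\circ$ and put $\mu_x=\langle x,\mu\rangle$ and $\nu=m+\mu_{\mathbf e}$.

**Throughout we assume $\int_{|\xi|>1}|\xi|\,\mu_{\mathbf e}(d\xi)<\infty$.** This is implied by the drift condition of [MSV]. We can then write
$$F(u)=\langle b,u\rangle+\int(1-e^{-\langle u,\xi\rangle})\,m(d\xi),$$
$$R(u)=B^\top u-\tfrac12Q(u,u)-\int\big(e^{-\langle u,\xi\rangle}-1+\langle u,\xi\rangle\big)\,\mu(d\xi).$$
Here $b\in K$, and $\int(1\wedge|\xi|)\,dm$ and $\int(|\xi|\wedge|\xi|^2)\,d\mu_{\mathbf e}$ are finite. The symmetric matrices $A(x)$ defined by $\langle u,A(x)v\rangle=\langle x,Q(u,v)\rangle$ are positive semidefinite for $x\in K$. Every orthogonal pair satisfies
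$$A(x)u=0,\qquad\langle u,Bx\rangle\ge\int\langle u,\xi\rangle\,\mu_x(d\xi).\tag{3}$$
By [CT], $X$ is a càdlàg semimartingale whose characteristics are those of the operator
$$\begin{aligned}\mathcal Af(x)={}&\tfrac12\operatorname{tr}(A(x)D^2f(x))+\langle b+Bx,\nabla f(x)\rangle+\int[f(x+\xi)-f(x)]\,m(d\xi)\\&+\int[f(x+\xi)-f(x)-\langle\xi,\nabla f(x)\rangle]\,\mu_x(d\xi).\end{aligned}$$

We normalize the total variation distance to be at most $1$, and put $\|\sigma\|_V=\int V\,d|\sigma|$. Call $X$ *ergodic* if there is a probability measure $\pi$ with $\|P_t(x,\cdot)-\pi\|_{TV}\to0$ for every $x\in K$. Call it *geometrically ergodic* if this distance is at most $C(x)e^{-ct}$ for some $c>0$.

### 1.2 Previous results

- **General cones.** Mayerhofer, Stelzer and Vestweber [MSV] prove geometric ergodicity of subcritical processes whose jumps have moments of order at least two. They assume aperiodicity, and irreducibility with respect to a measure whose support has interior points. They verify this for finite-activity jumps when either the diffusion or the jumps have a positive density.
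- **Positive semidefinite matrices.** Friesen, Jin, Kremer and Rüdiger [FJKR1] prove convergence under weaker moment assumptions, in metrics other than total variation.
- **The orthant.** Weak convergence under a logarithmic moment is due to Jin, Kremer and Rüdiger [JKR]. Total variation results assume a nondegenerate diffusion with a boundary condition [ZG, FJKR2], stable noise [FJ], or a Grey-type extinction condition [LM, Li]. The papers [JKR, ZG, FJKR2] also allow real-valued coordinates, which we do not consider.
- **Dimension one.** Li, Li, Wang and Zhou [LLWZ] and, in 2026, Chen and Ma [CM] go beyond Grey's condition. Without diffusion, they need a jump measure that overlaps its translates.

### 1.3 New results

Let $W_0$ be the linear span of $\operatorname{range}A(\mathbf e)$ and $\operatorname{supp}\nu$. Consider the following conditions.

- **(Sub)** All eigenvalues of $B$ have negative real part.
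- **(Rank)** $W_0+BW_0+\dots+B^{d-1}W_0=\mathbb R^d$.
- **(Mom)** $\int_{|\xi|>1}|\xi|^p\,m(d\xi)<\infty$ for some $p>0$.
- **(Log)** $\int_{|\xi|>1}\log|\xi|\,m(d\xi)<\infty$.
- **(Acc)** For every $x\in K$ there is $t>0$ with $P_t(x,K^\circ)>0$.

**Theorem 1.**

(a) *If $X$ is geometrically ergodic, then (Sub), (Rank) and (Mom) hold.*

(b) *Assume (Sub), (Rank) and (Acc). Then $X$ is ergodic if and only if (Log) holds, and geometrically ergodic if and only if (Mom) holds. Moreover,*
$$\|P_t(x,\cdot)-\pi\|_V\le CV(x)e^{-ct}\tag{4}$$
*holds with $V=1+|x|^p$ for every $p>0$ such that $\int_{|\xi|>1}|\xi|^p\,d\nu<\infty$. If the large jumps of $\nu$ have an exponential moment, then (4) holds with $V=e^{\langle u,x\rangle}$ for some $u\in(K^*)^\circ$.*

Thus, under (Acc), geometric ergodicity is equivalent to (Sub), (Rank) and (Mom) together. The irreducibility hypothesis of [MSV] implies (Acc), so Theorem 1 covers every process in the main theorems of that paper.

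Put $\bar m=\int\xi(1\vee|\xi|)^{-1}m(d\xi)$ and $\bar b=b+\bar m$. For $K=\mathbb R_+^d$, let $I$ be the set of types reached by immigration. This is the smallest set that contains $\{i:\bar b_i>0\}$ and is such that $i\in I$ and $B_{ji}>0$ imply $j\in I$. The face $K_I=\{x\in K:x_j=0\text{ for }j\notin I\}$ is invariant. Put $\Psi_j(s)=-R_j(se_j)$, where $e_j$ is the $j$th unit vector.

**Theorem 2.** *On $K=\mathbb R_+^d$, the process $X$ is geometrically ergodic if and only if:*

1. *(Sub) and (Mom) hold;*
2. *the restriction of $X$ to $K_I$ satisfies (Rank) in $\mathbb R^I$;*
3. *$\int_1^\infty ds/\Psi_j(s)<\infty$ for every $j\notin I$.*

For example, take $Q=0$, $m=0$, $b=e_1$, and $Be_i=-e_i+e_{i+1}$ with $e_{d+1}=0$. Let $\mu_x=x_1\sum_{n\ge1}2^n\delta_{2^{-n}e_1}$. This process is geometrically ergodic, although its noise is atomic, acts on one coordinate only, and violates Grey's condition.

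Condition (Acc) can often be read from the parameters. On the cone $S_n^+$ of positive semidefinite matrices, $Q(u,u)=4u\alpha u$, where $\alpha$ and $b-(n-1)\alpha$ belong to $S_n^+$ [CKMT].

**Proposition 3.** *Assume (Sub) and (Log). Then (Acc) holds in each of the following cases.*

1. *Either $Q=0$ or $K=\mathbb R_+^d$, and $-B^{-1}\bar b\in K^\circ$.*
2. *$\bar m\in K^\circ$.*
3. *$K=S_n^+$ and $\bar b-(n-1)\alpha$ is positive definite.*
4. *$K=S_n^+$, $\alpha$ is positive definite, and $\bar b\ne(n-1)\alpha$.*

In case 4, (Rank) is automatic. So for such matrix processes, with arbitrary jumps, geometric ergodicity is equivalent to (Sub) and (Mom).

**Remarks.** Condition (Acc) is not necessary, as Theorem 2 shows. On cones other than the orthant, we give no sufficient condition when $\pi$ is carried by the boundary.

Theorem 1.3 of the arXiv version of [FJKR2] states an exponential rate under (Log) alone. By Theorem 1(a), that moment assumption must be strengthened to (Mom). An explicit example follows (16) below.

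**Method.** Inside $K^\circ$, Girsanov's theorem lets us add immigration to $X$. We add a large multiple of an immigration that controls the Jacobian of the Riccati flow. It is an analogue of the immigration produced by conditioning a branching process on survival [La]. At each high frequency, either this immigration makes the Fourier transform small, or the Riccati solution is close to a solution of a linear equation. In the second case, averaging over finitely many jump times gives decay. Smoothing through jump times is known for Lévy-driven equations [Ku, Si]. The difficulty here is the state-dependent noise.

## 2. Preliminaries

If a matrix $D$ satisfies $\langle u,Dx\rangle\ge0$ for all orthogonal pairs, then $e^{tD}K\subset K$ for $t\ge0$ [SV]. Such a matrix is called *cross-positive*. By (3), $B$ is cross-positive. Since $R(u)\preceq B^\top u$, variation of constants gives
$$0\preceq\psi_t(u)\preceq e^{tB^\top}u,\qquad u\in K^*.\tag{5}$$
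Under (Sub), fix $\eta\in(K^*)^\circ$ and $\lambda>0$ with $B^\top\eta\preceq-\lambda\eta$. One can take $\eta=\int_0^\infty e^{tB^\top}\eta_1\,dt$ for any $\eta_1\in(K^*)^\circ$.

Write $A=A(\mathbf e)$. For $x\in K$ we have $A(x)\le C|x|A$ and $\mu_x\le C|x|\mu_{\mathbf e}$. On compact subsets of $K^\circ$ we also have $A(x)\ge cA$ and $\mu_x\ge c\mu_{\mathbf e}$. In particular,
$$|\mu|\le C\mu_{\mathbf e},\qquad|Q(z,w)|\le C|A^{1/2}z|\,|A^{1/2}w|.$$

**Lemma 4.** *The functions $\phi_t,\psi_t$ extend holomorphically to $\mathcal T=(K^*)^\circ+i\mathbb R^d$. The extensions satisfy (1), (2) and $\operatorname{Re}\psi_t\in K^*$.*

*Proof.* Let $g_x$ be the Laplace transform of $P_t(x,\cdot)$ on $\mathcal T$. The identity $g_x^n=g_{nx}g_0^{n-1}$ holds at real points, hence on $\mathcal T$. Since $|g_{nx}|\le1$, letting $n\to\infty$ gives $|g_x|\le|g_0|$. So $h_x=g_x/g_0$ extends holomorphically, with $|h_x|\le1$. It has no zeros, because $h_x=h_{x/n}^n$ for every $n$.

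Taking logarithms for $x$ in a basis contained in $K$ extends $\psi_t$. Then $h_x=e^{-\langle\psi_t,x\rangle}$ for all $x\in K$, so $\operatorname{Re}\psi_t\in K^*$. The functions $\langle\psi_t,x\rangle$ have nonnegative real part and are continuous in $t$ at real points. By the theorems of Montel and Vitali they are jointly continuous. Define $\phi_t=\int_0^tF(\psi_s)\,ds$. The identity theorem now extends (1) and the integrated form of (2). ∎

**Lemma 5.** *Define $b_0$ by $\langle b_0,u\rangle=\operatorname{tr}Q(u,\cdot)$. Then $b_0\in K\cap\operatorname{range}A$, and*
$$\langle p,Ap\rangle\le\langle p,\mathbf e\rangle\langle p,b_0\rangle\qquad(p\in K^*).$$

*Proof.* The map $D_u:x\mapsto A(x)u$ has trace $\langle b_0,u\rangle$. By (3), both $D_u$ and $-D_u$ are cross-positive, so $e^{tD_u}K=K$. Hence, for $p\in(K^*)^\circ$,
$$\int_Ke^{-\langle p,e^{tD_u}x\rangle}dx=e^{-t\langle b_0,u\rangle}\int_Ke^{-\langle p,x\rangle}dx.$$
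Differentiating at $t=0$ gives $b_0=A(\bar x)p$, where $\bar x$ is the mean of the probability density proportional to $1_Ke^{-\langle p,x\rangle}$. Thus $b_0\in\operatorname{range}A$.

Each line parallel to $\mathbf e$ meets $K$ in a half-line, on which this density is exponential with rate $\langle p,\mathbf e\rangle$. Therefore $\bar x-\mathbf e/\langle p,\mathbf e\rangle\in K$, and
$$\langle p,b_0\rangle=\langle p,A(\bar x)p\rangle\ge\langle p,Ap\rangle/\langle p,\mathbf e\rangle\ge0.$$
The remaining claims follow by continuity. ∎

**Lemma 6.** *Under (Sub), $|R(z)+\frac12Q(z,z)|\ge c|z|$ whenever $\operatorname{Re}z\in K^*$.*

*Proof.* The number $\varrho=\max\{|\langle z,x\rangle|:x\in K,\ \langle\eta,x\rangle=1\}$ is a norm of $z$. Choose a maximizer $x$ and $|\omega|=1$ with $\omega\langle z,x\rangle=\varrho$. Then $u=\varrho\eta-\operatorname{Re}(\omega z)$ and $x$ form an orthogonal pair. For $\xi\in K$ we have $|1-e^{-\langle z,\xi\rangle}|\le|\langle z,\xi\rangle|\le\varrho\langle\eta,\xi\rangle$. Together with (3), this gives
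$$\operatorname{Re}\,\omega\langle R(z)+\tfrac12Q(z,z),x\rangle\le\varrho\langle\eta,Bx\rangle-\langle u,Bx\rangle+\int\langle u,\xi\rangle\,\mu_x(d\xi)\le-\lambda\varrho.\qquad∎$$

Part (b) of the next lemma is an inequality of Turán–Remez type; compare [Na].

**Lemma 7.** (a) *Let $f$ be a complex $C^1$ function on an interval of length $\ell$, with $\operatorname{Re}f\ge0$ and $|f'-a|\le|a|/2$ for a constant $a\neq0$. Then $\int|1-e^{-f}|^2\ge c\ell\min(1,|a|\ell)^2$.*

(b) *Let $T\le1\le\beta$. Suppose $\prod_{i=1}^d(\partial_s-\lambda_i)g=0$, where $\operatorname{Re}\lambda_i\le0$ and $|\lambda_i|\le\beta$. If $E\subset[0,T/2]$ has measure at least $\rho>0$, then*
$$\sup_{[T/2,T]}|g|\le C_{d,T}(\beta/\rho)^{d-1}\sup_E|g|.$$

*Proof.* (a) Let $\varepsilon\le1$. The curve $f$ comes within $\varepsilon$ of at most $C(1+|a|\ell)$ points of $2\pi i\mathbb Z$, and spends time at most $4\varepsilon/|a|$ near each. If $\varepsilon$ is a small multiple of $\min(1,|a|\ell)$, the total time is at most $\ell/2$. At all other times $|1-e^{-f}|\ge c\varepsilon$.

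(b) Partition $[0,T/2]$ into intervals of equal length $\ell$, with $\ell\beta$ comparable to a small constant. One of them, $\Delta$, satisfies $|E\cap\Delta|\ge\rho\ell$. It contains $d$ points of $E$ at mutual distance at least $\rho\ell/(2d)$.

Put $Y=\max_{j<d}\beta^{-j}\sup_\Delta|g^{(j)}|$. The equation gives $\sup_\Delta|g^{(d)}|\le C\beta^dY$. Interpolate $g$ at the $d$ points, and apply Rolle's theorem to the real and imaginary parts of the remainder. For $j<d$ this gives
$$\sup_\Delta|g^{(j)}|\le C\ell^{-j}\rho^{1-d}\sup_E|g|+C\ell^{d-j}\beta^dY.$$
Since $\ell\beta$ is small, the last term can be absorbed, and $Y\le C\rho^{1-d}\sup_E|g|$.

Let $g_j=\prod_{i\le j}(\partial_s-\lambda_i)g$ and $s_0\in\Delta$. Then $g_d=0$ and $|g_j(s_0)|\le C\beta^jY$. Since $\operatorname{Re}\lambda_j\le0$, we have $|g_{j-1}(s)|\le|g_{j-1}(s_0)|+\int_{s_0}^s|g_j|$ for $s\ge s_0$. Downward induction gives $\sup_{[s_0,T]}|g|\le C\beta^{d-1}Y$. ∎

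## 3. The Riccati equation at high frequency

In Sections 3 and 4 we assume (Sub) and (Rank). Define the immigration mechanism
$$G(z)=\langle b_0,z\rangle+\int(1-e^{-\langle z,\xi\rangle})(1\wedge|\xi|)\,\mu_{\mathbf e}(d\xi).$$
If $\operatorname{Re}z\in K^*$, then $\operatorname{Re}G(z)\ge G(\operatorname{Re}z)\ge0$.

For $T\in(0,1]$ and $u\in\mathbb R^d$, write $\psi_s=\psi_s(\eta+iu)$ and
$$y(s)=1+\langle\operatorname{Re}\psi_s,\mathbf e\rangle,\qquad a(s)=1+\operatorname{Re}G(\psi_s),\qquad\Lambda=\log y(T)+\int_0^Ta(s)\,ds.$$

Let $r\ge0$ be the dimension of the span of $\operatorname{supp}\nu$. Choose compact sets $O_1,\dots,O_r\subset\operatorname{supp}\nu\setminus\{0\}$ of positive $\nu$-measure such that every element of $O_1\times\dots\times O_r$ is a basis of this span. Small neighbourhoods in $\operatorname{supp}\nu$ of the vectors of one basis will do.

**Proposition 8.** *There are $\delta,\kappa>0$, independent of $T$, with the following property. If $|u|$ is large enough (depending on $T$) and $\Lambda\le\delta\log|u|$, then $r\ge1$ and*
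$$\min_{j\le r}\Big|\int_0^{T/2}e^{-\langle\psi_s,\xi_j\rangle}ds\Big|\le C_T|u|^{-\kappa}\qquad\text{for all }(\xi_j)\in O_1\times\dots\times O_r.$$

*Proof.* Put
$$k=14d+2,\qquad\kappa=\frac1{6k(k+1)^d},\qquad L=|u|^\kappa,$$
$$v=\partial_s\psi_s,\qquad S=\sup_{[0,T]}|v|,\qquad f_\xi(s)=\langle\psi_s,\xi\rangle.$$
Function norms refer to $[0,T]$ unless indicated. Constants in $\lesssim$ may depend on $T$, but not on $u$ or $(\xi_j)$. We always take $|u|$ large. Define
$$N(z)=|A^{1/2}z|^2+\int|1-e^{-\langle z,\xi\rangle}|^2\mu_{\mathbf e}(d\xi).$$

The map $R$ is $C^1$ on $K^*+i\mathbb R^d$, and
$$v'=DR(\psi)v=B^\top v-Q(\psi,v)-\int f_\xi'(1-e^{-f_\xi})\,\mu(d\xi).\tag{6}$$
Let $\Pi$ be the orthogonal projection onto $W_0$. Use Cauchy–Schwarz on $\{|\xi|\le1\}$ and the first moment on $\{|\xi|>1\}$ to get
$$|v'-B^\top v|\lesssim(1+N(\psi)^{1/2})|\Pi v|.\tag{7}$$

**Step 1: a priori bounds.** We show that, for small $\delta$,
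$$\int_0^TN(\psi_s)\,ds\le L,\qquad\inf_{[0,T]}|v|\ge S/L,\qquad\|v'\|_2\lesssim L^{1/2}S,\qquad S\gtrsim|u|.\tag{8}$$

For $p=\operatorname{Re}z\in K^*$, direct computation gives
$$\operatorname{Re}\langle R(z),\mathbf e\rangle=\langle R(p),\mathbf e\rangle-\tfrac12N(p)+\tfrac12N(z).$$
For $t\ge0$, both $e^{-t}-1+t$ and $(1-e^{-t})^2$ are at most $t(1-e^{-t})$. With Lemma 5 this yields
$$-\langle R(p),\mathbf e\rangle+\tfrac12N(p)\le C_0(1+\langle p,\mathbf e\rangle)(1+G(p)),\qquad C_0\ge1.$$
Hence $(\log y)'\ge N(\psi)/(2y)-C_0a$. Integrating gives
$$\sup_{[0,T]}y\le e^{C_0\Lambda},\qquad\int_0^TN(\psi_s)\,ds\le2C_0\Lambda e^{C_0\Lambda}.$$

Let $D\psi_s$ be the complex Jacobian matrix at $\eta+iu$. For $x\in K$, the function $\langle\psi_s(\cdot),x\rangle$ has nonnegative real part on a ball of fixed radius around $\eta+iu$. Carathéodory's inequality says that $|h'(0)|\le2\operatorname{Re}h(0)$ if $h$ is holomorphic with $\operatorname{Re}h\ge0$ on the unit disc. It follows that $\|D\psi_s\|\le Cy(s)$. Also,
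$$\operatorname{tr}DR(z)=\operatorname{tr}B-\langle b_0,z\rangle-\int(1-e^{-\langle z,\xi\rangle})\langle\xi,\mu(d\xi)\rangle,$$
so $\operatorname{Re}\operatorname{tr}DR(\psi_s)\ge-Ca(s)$. Liouville's formula gives $|\det D\psi_s|\ge e^{-C\Lambda}$. Consequently
$$\|D\psi_s\|+\|(D\psi_s)^{-1}\|\le C_1e^{C_1\Lambda},$$
where $C_0$ and $C_1$ do not depend on $T$.

Since $v(s)=D\psi_s\,v(0)$, the first two bounds in (8) hold for a small $\delta$ independent of $T$. The third follows from (7). Finally, $|\psi_s|\ge|u|-S$, while Lemma 6 gives $|\psi_s|\lesssim S+N(\psi_s)$. Integrating gives $|u|\lesssim S+L$, which proves the fourth bound.

**Step 2: one of the jumps sees a large velocity.** Let $J=[T/2,T]$. By (7), (8) and variation of constants,
$$\sup_{s\in J}|v(s)-e^{(s-T/2)B^\top}v(T/2)|\lesssim L^{1/2}\|\Pi v\|_{L^2(J)}.$$
By (Rank), $w\mapsto\|\Pi e^{sB^\top}w\|_{L^2(0,T/2)}$ is a norm. Therefore $|v(T/2)|\lesssim L^{1/2}\|\Pi v\|_{L^2(J)}$, and so
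$$\|\Pi v\|_{L^2(J)}\gtrsim S/L^2.$$
Apply the interpolation inequality $\|g'\|_2^2\lesssim\|g\|_2(\|g\|_2+\|g''\|_2)$ to $g=A^{1/2}\psi$. It gives $\|A^{1/2}v\|_2\lesssim(LS)^{1/2}=o(S/L^2)$. On the other hand,
$$|\Pi v|\lesssim|A^{1/2}v|+\sum_{j\le r}|f_{\xi_j}'|.$$
Thus $r\ge1$, and some $j$ satisfies $\|f'_{\xi_j}\|_{L^2(J)}\gtrsim S/L^2$. Write $f=f_{\xi_j}$. Since $\|f'\|_\infty\lesssim S$,
$$\|f'\|_{L^1(J)}\gtrsim S/L^4.\tag{9}$$

**Step 3: few jumps oscillate.** Define a seminorm on $\mathbb R^d$ by $n(\xi)=\|f_\xi'\|_\infty/S$. By John's theorem, there is a positive semidefinite matrix $\Sigma$ with $|\Sigma\xi|\le n(\xi)\le\sqrt d\,|\Sigma\xi|$. Among the $d+1$ numbers $L^{-(k+1)^i}$, $0\le i\le d$, choose $\theta$ such that $\Sigma$ has no eigenvalue in $(\theta^{k+1},\theta]$. By (8) and the choice of $\kappa$,
$$L\le\theta^{-1},\qquad\theta^{-3k}\le|u|^{1/2}\le S.\tag{10}$$

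Let $P$ be the spectral projection of $\Sigma$ for the eigenvalues above $\theta$, and let $\Gamma=\{\xi\ne0:n(\xi)\ge\theta^k|\xi|\}$. For $\xi\in\Gamma$ we have
$$|P\xi|\le n(\xi)/\theta,\qquad n(\xi-P\xi)\lesssim\theta n(\xi).$$
Hence, for $|s-s'|\le\theta^4$,
$$|f_\xi'(s)-f_\xi'(s')|\le|P\xi|\,\|v'\|_2\,\theta^2+2Sn(\xi-P\xi)\lesssim\theta^{1/2}Sn(\xi).$$
So Lemma 7(a) applies on an interval of length $\theta^4$ containing a maximum point of $|f_\xi'|$. It gives
$$\int_0^T|1-e^{-f_\xi}|^2ds\gtrsim\theta^{12}\min(1,Sn(\xi))^2.$$
Integrate against $\mu_{\mathbf e}$ and use (8):
$$\int_\Gamma\min(1,Sn(\xi))^2\mu_{\mathbf e}(d\xi)\lesssim\theta^{-13}.$$
Let $H=\{|\xi|>1\}\cup\{\xi\in\Gamma:Sn(\xi)>1\}$. Then
$$\mu_{\mathbf e}(H)\lesssim\theta^{-13},\qquad\int_{H^c}\|f_\xi'\|_\infty^2\,\mu_{\mathbf e}(d\xi)\lesssim\theta^{-13}+\theta^{2k}S^2\lesssim\theta^{2k}S^2.\tag{11}$$

**Step 4: linear approximation.** Define $B_Hx=Bx-\int_H\xi\,\mu_x(d\xi)$. Then $\|B_H\|\lesssim\theta^{-13}$. By (3), $B_H$ is cross-positive, and $B_H^\top\eta\preceq0$. Thus $e^{tB_H}$ preserves $K$ and does not increase $\langle\eta,\cdot\rangle$ on $K$. It follows that $\sup_{t\ge0}\|e^{tB_H}\|\lesssim1$. In particular, the eigenvalues of $B_H$ have nonpositive real parts.

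Put
$$w=v+\tfrac12Q(\psi,\psi)+\int_He^{-f_\xi}\mu(d\xi).$$
By (8) and (11), $\|w-v\|_1\lesssim\theta^{-13}$. By (6),
$$w'=B_H^\top v-\int_{H^c}f_\xi'(1-e^{-f_\xi})\,\mu(d\xi).$$
Cauchy–Schwarz, (8), (10) and (11) now give
$$\|w'-B_H^\top w\|_1\lesssim\theta^{-26}+\theta^kSL^{1/2}\lesssim\theta^{k-1}S.$$
By variation of constants, $g(s)=\langle e^{sB_H^\top}w(0),\xi_j\rangle$ satisfies
$$\|f'-g\|_1\lesssim\theta^{k-1}S.\tag{12}$$

**Step 5: the oscillatory integral.** By (9) and (12), $\sup_J|g|\gtrsim\theta^4S$. By Cayley–Hamilton, Lemma 7(b) applies to $g$ with $\beta=C\theta^{-13}$. It shows that $\{s\le T/2:|g(s)|\le\theta^{k-2}S\}$ has measure less than $\theta$, since otherwise
$$\sup_J|g|\lesssim\theta^{-14(d-1)}\theta^{14d}S=\theta^{14}S.$$
By (12) and Markov's inequality, $|f'|\ge\theta^{k-2}S/2$ on $[0,T/2]$ outside a set of measure $O(\theta)$.

Set $\sigma=\theta^{k-1}S$ and $q=\overline{f'}/(\sigma^2+|f'|^2)$. Then
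$$\int_0^{T/2}e^{-f}=\int_0^{T/2}\frac{\sigma^2e^{-f}}{\sigma^2+|f'|^2}+\int_0^{T/2}qf'e^{-f}.$$
Since $|e^{-f}|\le1$, the first integral is $O(\theta)$. We have $|q|\le1/\sigma$ and $|q'|\le3|f''|/\sigma^2$. Integration by parts, (8) and (10) bound the second integral by
$$2/\sigma+3\|f''\|_1/\sigma^2\lesssim\theta^{1-2k}/S\le\theta.$$
Since $\theta\le|u|^{-\kappa}$, the proposition follows. ∎

## 4. Local overlap of transition probabilities

**Proposition 9.** *For every $x_0\in K^\circ$ there are an open ball $D_0\ni x_0$ and $T,\varepsilon_0>0$ such that*
$$\|P_T(x,\cdot)-P_T(x',\cdot)\|_{TV}\le1-\varepsilon_0\qquad(x,x'\in D_0).$$

*Proof.* Fix $M\ge(d+1)/\delta$ and an integer $n\ge(d+1)/\kappa$. These do not depend on $T$. Start with a ball $D_0$ centred at $x_0$ whose closure lies in $K^\circ$.

**Adding immigration.** By the Markov property, inserting a jump $\xi\in K$ at time $T-s$ multiplies the Laplace transform of $X_T$ at $z$ by $e^{-\langle\psi_s(z),\xi\rangle}$. Inserting independent compound Poisson jumps with Lévy measure $\varrho$ therefore adds $\int(1-e^{-\langle z,\xi\rangle})\varrho(d\xi)$ to $F$.

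On $K^*$, the function $MG$ is a locally bounded limit of such exponents. The continuity theorem for Laplace transforms thus gives probability kernels on $K$ with exponents $(F+MG,R)$. The Chapman–Kolmogorov equations and stochastic continuity follow from their transforms. Call this affine process $X^1$.

Obtain another affine process $X^2$ from $X^1$ by inserting $r$ independent compound Poisson streams, with Lévy measures $\nu|_{O_j}$. Let $E$ be the event that each stream has no jumps in $[0,T/2]$ and exactly $n$ jumps in $(T/2,T]$. Its probability is positive and independent of the starting point. Let $\rho_x$ be the law of $X_T^2$ given $E$, started from $x$.

**A continuous density.** The Laplace transform of $\rho_x$ at $\eta+iu$ is
$$\exp\Big(-\phi_T-M\int_0^TG(\psi_s)\,ds-\langle\psi_T,x\rangle\Big)\Bigg[\prod_{j=1}^r\int_{O_j}\frac2T\int_0^{T/2}e^{-\langle\psi_s,\xi\rangle}ds\,\frac{\nu(d\xi)}{\nu(O_j)}\Bigg]^n.$$
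Both factors have modulus at most $1$. For $x\in D_0$ we have $|e^{-\langle\psi_T,x\rangle}|\lesssim y(T)^{-M}$, so the first factor is $O(e^{-M\Lambda})$. If $\Lambda\le\delta\log|u|$ and $|u|$ is large, write the product as an average over $O_1\times\dots\times O_r$. Proposition 8 then bounds the second factor by $C|u|^{-n\kappa}$.

In all cases the transform is $O((1+|u|)^{-d-1})$, uniformly in $x\in D_0$. By Fourier inversion, $\rho_x$ has a density that depends continuously on $x$ at each point. By Scheffé's lemma, $x\mapsto\rho_x$ is continuous in total variation.

**Staying in the interior.** Choose an open set $D$ with compact closure in $K^\circ$ that contains the compact set
$$\overline{D_0}+\Big\{\text{sums of at most }nr\text{ points of }\textstyle\bigcup_jO_j\Big\}.$$
Let $\tau$ be the exit time of $X^2$ from $D$. Given $E$, the path consists of $nr+1$ pieces of paths of $X^1$, separated by the inserted jumps. Since $X^1$ is Feller, $\sup_{s\le T}|X^1_s-X^1_0|\to0$ in probability as $T\to0$, uniformly over starting points in $\overline D$. We can therefore fix $T$ so small that
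$$\mathbb P_x(\tau\le T\mid E)\le1/8\qquad(x\in D_0).$$

**Removing the added immigration.** The process $X^2$ has the parameters of $X$, with $b$ replaced by $b+Mb_0$ and $m$ replaced by $m+h\nu$, where $0\le h(\xi)\le C(1\wedge|\xi|)$. Write $m+\mu_x=\gamma(x,\cdot)\nu$. For $x\in\overline D$ we have $c\le\gamma\le C$. By Lemma 5, the vector $\zeta(x)=A(x)^+b_0$, where $+$ denotes the pseudoinverse, is bounded on $\overline D$ and satisfies $A(x)\zeta(x)=b_0$.

Let $X^{2,c}$ be the continuous martingale part of $X^2$ and $\widetilde{\mathcal N}$ its compensated jump measure, both in its own filtration. Set
$$Y_t=-M\int_0^{t\wedge\tau}\langle\zeta(X^2_{s-}),dX_s^{2,c}\rangle-\int_0^{t\wedge\tau}\!\!\int\frac{h(\xi)}{\gamma(X^2_{s-},\xi)+h(\xi)}\,\widetilde{\mathcal N}(ds,d\xi).$$
Since $h\in L^2(\nu)$, we have $\langle Y\rangle_T\le C$. The jumps of $Y$ lie in $[-1+c,0]$. So its stochastic exponential $Z$ is a positive martingale, and $|\log Z_T|\le|Y_T|+C[Y]_T$. In particular, $\sup_{x\in D_0}\mathbb E_x|\log Z_T|<\infty$.

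By Girsanov's theorem [JS, III.3.24], under $\widehat{\mathbb P}_x=Z_T\mathbb P_x$ the process $X^2$ has the characteristics of $X$ up to time $\tau\wedge T$. By Itô's formula and (2), for $p\in K^*$ the process
$$\exp\big(-\phi_{T-t}(p)-\langle\psi_{T-t}(p),X_t^2\rangle\big),$$
stopped at $\tau$, is a bounded $\widehat{\mathbb P}_x$-martingale. Uniqueness of Laplace transforms gives
$$P_T(x,\cdot)=\widehat{\mathbb E}_x\big[P_{T-\tau\wedge T}(X^2_{\tau\wedge T},\cdot)\big]\ge\mathbb E_x[Z_T;\,X_T^2\in\cdot,\ \tau>T].\tag{13}$$

**Overlap.** Choose $\varepsilon>0$ such that $\mathbb P_x(Z_T<\varepsilon\mid E)\le1/8$ for all $x\in D_0$. The measure
$$\sigma_x=\mathbb P_x(X_T^2\in\cdot,\ \tau>T,\ Z_T\ge\varepsilon\mid E)$$
is dominated by $\rho_x$ and has mass at least $3/4$. By (13), $P_T(x,\cdot)\ge\varepsilon\mathbb P(E)\sigma_x$.

Shrink $D_0$ so that $\|\rho_x-\rho_{x'}\|_{TV}\le1/4$ for $x,x'\in D_0$. Then $\sigma_x\wedge\sigma_{x'}$ has mass at least $1/4$, and we can take $\varepsilon_0=\varepsilon\mathbb P(E)/4$. ∎

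## 5. Proof of Theorem 1

### 5.1 Sufficiency

**Weak convergence.** This step is standard; compare [JKR, FJKR1]. Assume (Sub) and (Log). By (5), $\psi_t(u)\preceq C|u|e^{-\lambda t}\eta$. By (Log) and the monotonicity of $F$, the integral $\phi_\infty(u)=\int_0^\infty F(\psi_s(u))\,ds$ is finite and tends to $0$ as $u\to0$. Hence $e^{-\phi_\infty}$ is the Laplace transform of an invariant probability measure $\pi$. Moreover, $P_t(x_t,\cdot)\to\pi$ weakly whenever $(x_t)$ is bounded.

Under these assumptions,
$$\text{(Acc)}\iff\pi(K^\circ)>0.\tag{14}$$
Indeed, by right-continuity the time in (Acc) can be taken rational, and invariance then gives "$\Rightarrow$". The portmanteau theorem gives "$\Leftarrow$".

**Ergodicity.** Assume also (Rank) and (Acc). Apply Proposition 9 at a point of $K^\circ\cap\operatorname{supp}\pi$. Put $a_0=\pi(D_0)/2>0$ and $\varepsilon_1=a_0^2\varepsilon_0$. For probability measures $\sigma,\sigma'$,
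$$\sigma P_t(D_0)\ge a_0\ \text{ and }\ \sigma'P_t(D_0)\ge a_0\quad\Longrightarrow\quad\|\sigma P_{t+T}-\sigma'P_{t+T}\|_{TV}\le1-\varepsilon_1.\tag{15}$$
For fixed $\sigma,\sigma'$, the hypothesis holds for all large $t$. It also holds for all large $t$ uniformly over point masses in any compact set.

The distance $\Delta_t=\|P_t(x,\cdot)-\pi\|_{TV}$ is nonincreasing. Write $P_t(x,\cdot)-\pi=\Delta_t(\sigma-\sigma')$ with probability measures $\sigma,\sigma'$. Then (15) gives $\Delta_\infty\le(1-\varepsilon_1)\Delta_t$ for every $t$. Hence $\Delta_\infty=0$.

**Lyapunov functions.** Suppose $\int_{|\xi|>1}|\xi|^pd\nu<\infty$. Under (Mom) this holds for some $p\in(0,1]$. Put $\ell=1+\langle\eta,x\rangle$, $s=\langle\eta,\xi\rangle$ and $V=\ell^p$, which is comparable to $1+|x|^p$. Then
$$\frac{\mathcal AV}V\le-p\lambda+\frac C\ell+\int\Big[\Big(1+\frac s\ell\Big)^p-1\Big]dm+\int\Big[\Big(1+\frac s\ell\Big)^p-1-\frac{ps}\ell\Big]d\mu_x.$$
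The first integral tends to $0$ as $\ell\to\infty$. The second is nonpositive if $p\le1$. If $p>1$, it tends to $0$ by dominated convergence, because $\mu_x\le C\ell\mu_{\mathbf e}$ and $\ell$ times the integrand decreases to $0$. Thus $\mathcal AV\le-cV+C$.

Under an exponential moment, take $V=e^{\epsilon\langle\eta,x\rangle}$. Then $\mathcal AV/V=-F(-\epsilon\eta)-\langle R(-\epsilon\eta),x\rangle$, and $-R(-\epsilon\eta)=\epsilon B^\top\eta+O(\epsilon^2)$. So the same drift inequality holds for small $\epsilon>0$.

In both cases, Itô's formula, localization and Fatou's lemma give $P_tV\le e^{-ct}V+C_2$. Hence $\pi(V)\le C_2$.

**Exponential rate.** We use the argument of Hairer and Mattingly [HM]. Choose $t_1$ such that $e^{-ct_1}\le1/2$ and, by (15),
$$\|P_{t_1}(x,\cdot)-P_{t_1}(x',\cdot)\|_{TV}\le1-\varepsilon_1\quad\text{whenever }V(x)+V(x')\le8C_2.$$
Write $\Omega=V(x)+V(x')$ and $\beta=\varepsilon_1/(4C_2)$, and consider the metric $1_{x\ne x'}(1+\beta\Omega)$. Under a maximal coupling at time $t_1$, the expected distance is at most
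$$1-\varepsilon_1/2+\beta\Omega/2\quad\text{if }\Omega\le8C_2,\qquad\qquad1+3\beta\Omega/4\quad\text{if }\Omega>8C_2.$$
Both bounds are at most $\vartheta(1+\beta\Omega)$ for a fixed $\vartheta<1$. So $P_{t_1}$ contracts Lipschitz constants for this metric by the factor $\vartheta$.

Every $f$ with $|f|\le V$ is $1/\beta$-Lipschitz. Iterating and integrating $x'$ against $\pi$ proves (4) at multiples of $t_1$. The bound $P_sV\le(1+C_2)V$ extends it to all times.

### 5.2 Necessity

**The rank condition.** Let $W=\sum_{j<d}B^jW_0$. This subspace is $B$-invariant and contains all jumps and diffusion directions. So the image of $X$ in $\mathbb R^d/W$ solves the deterministic equation induced by $\dot x=b+Bx$, whose flow is injective. If $W\ne\mathbb R^d$, choose $x\in K\setminus W$. Then $P_t(x,\cdot)$ and $P_t(0,\cdot)$ are mutually singular for all $t$, and $X$ is not ergodic.

**A linear equation for $\psi$.** Suppose $X$ is ergodic. In this subsection, let $\eta\in(K^*)^\circ$ be arbitrary and write $\psi_t=\psi_t(\eta)$. Apply (1) at $x=0$ and at $x=\mathbf e$. It follows that $\phi_t(\eta)$ has a finite limit and that $\psi_t\to0$. If $X$ is geometrically ergodic, both convergences are exponentially fast.

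Let $\chi(s)=(e^{-s}-1+s)/s$, so that $0\le\chi(s)\le1\wedge s$. Then $\psi_t'=B_t^\top\psi_t$, where
$$B_t^\top w=B^\top w-\tfrac12Q(\psi_t,w)-\int\langle w,\xi\rangle\,\chi(\langle\psi_t,\xi\rangle)\,\mu(d\xi).$$
The matrices $B_t$ are continuous in $t$, converge to $B$, and are cross-positive by (3). Approximation by piecewise constant coefficients shows that the equation $w'=B_t^\top w$ preserves $K^*$.

**The moment conditions.** Choose $\omega>0$ with $B_t^\top\eta\succeq-\omega\eta$ for all $t$. Variation of constants gives $\psi_t\succeq e^{-\omega t}\eta$. Therefore
$$\phi_\infty(\eta)-\phi_t(\eta)\ge\frac12\int_t^\infty m\{\xi:\langle\eta,\xi\rangle>e^{\omega s}\}\,ds.\tag{16}$$
Finiteness of the left side gives (Log). Its exponential decay gives a power bound on the tail of $m$, and hence (Mom).

For example, take a subcritical process on $\mathbb R_+$ with $m(s,\infty)=(\log s)^{-2}$ for large $s$. Then (Log) holds, but (16) gives $\|P_t(0,\cdot)-\pi\|_{TV}\ge c/t$ for large $t$, whatever the diffusion coefficient and $b$.

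**Subcriticality.** Suppose $X$ is geometrically ergodic, so that $|\psi_t|\le Ce^{-ct}$. Every real vector lies between $-C\eta$ and $C\eta$ for some $C$. By positivity, every solution of $w'=B_t^\top w$ is therefore $O(e^{-ct})$.

Assume that (Sub) fails. Choose $c'\in(0,c)$ such that no sum of two eigenvalues of $\widehat B=B^\top+c'\mathrm{Id}$ vanishes. Let $\Theta$ be the symmetric solution of
$$\widehat B^\top\Theta+\Theta\widehat B=\mathrm{Id}.$$
Testing this equation on an eigenvector of $\widehat B$ whose eigenvalue has positive real part shows that $\Theta$ has a positive eigenvalue.

Since $B_t\to B$, there is $t_0$ such that $e^{2c't}\langle w_t,\Theta w_t\rangle$ is nondecreasing on $[t_0,\infty)$ for every real solution $w$. Choose a solution for which this quantity is positive at $t_0$. This contradicts $w_t=O(e^{-ct})$. Theorem 1 is proved. ∎

## 6. Proofs of Proposition 3 and Theorem 2

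### Proof of Proposition 3

By (14), it suffices to show that $\mathcal S=\operatorname{supp}\pi$ meets $K^\circ$. We use the following observation.

(∗) If a subset of $K$ is contained in no hyperplane $u^\perp$ with $u\in K^*\setminus\{0\}$, then some sum of $d$ of its elements lies in $K^\circ$.

To see this, sum $d$ elements, with repetitions allowed, that span the same subspace as the whole set.

**Case 1.** Replacing $(b,m)$ by $(b/d,m/d)$ gives another affine process. For $Q=0$ this is [CKMT, Theorem 2.4], and for the orthant it is [DFS, Theorem 2.7]. Its stationary law $\pi_1$ satisfies $\pi=\pi_1^{*d}$. By (∗), it suffices to exclude $\pi(u^\perp)=1$ for $u\in K^*\setminus\{0\}$.

That equality would give $F(\psi_t(\epsilon u))=0$, and hence $\langle\bar b,\psi_t(\epsilon u)\rangle=0$, for all $t,\epsilon>0$. Since $R(w)=B^\top w+o(|w|)$, we have $\psi_t(\epsilon u)/\epsilon\to e^{tB^\top}u$. Thus $\langle e^{tB}\bar b,u\rangle=0$ for all $t$. Integrating in $t$ contradicts $-B^{-1}\bar b\in K^\circ$.

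For the other cases, note that $x\mapsto P_t(x,K\setminus\mathcal S)$ is lower semicontinuous and vanishes $\pi$-almost everywhere. So it vanishes on $\mathcal S$. Dynkin's formula gives
$$f\in C_c^\infty,\quad f|_{\mathcal S}=0\quad\Longrightarrow\quad\mathcal Af|_{\mathcal S}=0.\tag{17}$$

**Case 2.** Applying (17) to nonnegative $f$ supported away from $\mathcal S$ gives $\mathcal S+\operatorname{supp}m\subset\mathcal S$. Now apply (∗) to $\operatorname{supp}m$.

**Cases 3 and 4.** For a subspace $U\subset\mathbb R^n$, let $x_U$ denote the compression of $x$ to $U$. Suppose that $l=\max_{x\in\mathcal S}\operatorname{rank}x_U$ is less than $\dim U$, and is attained at $x$. We claim that
$$w^\top(\bar b-l\alpha)w=0\qquad\text{for all }w\in\ker x_U.\tag{18}$$

Take $|w|=1$ and $U'=\operatorname{range}x_U\oplus\mathbb Rw$. Let $f(y)$ be $\det y_{U'}$ times a nonnegative cutoff that equals $1$ on a large ball. Then $f\ge0$ on $K$, $f=0$ on $\mathcal S$, and $\nabla f(x)=c\,ww^\top$ with $c>0$.

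By Bru's determinant formula [Br], the second-order part of $\mathcal A$ maps $\det y_{U'}$ to $-l\operatorname{tr}(\alpha_{U'}\operatorname{adj}y_{U'})$. So (17) and (3) give
$$0=\mathcal Af(x)\ge c\,w^\top(b-l\alpha)w+\int f(x+\xi)\,m(d\xi).$$
Both terms are nonnegative, and $\det(x+\xi)_{U'}>0$ whenever $w^\top\xi w>0$. Enlarging the ball proves (18).

Suppose now that $\mathcal S$ contains only singular matrices. In case 3, this contradicts (18) with $U=\mathbb R^n$.

In case 4, choose $v\ne0$ in the range of $\bar b-(n-1)\alpha$. The matrix $\bar b-l\alpha$ is positive definite for $l\le n-2$. So (18) with $U=v^\perp$ shows that $x_{v^\perp}$ is nonsingular for some $x\in\mathcal S$. This $x$ has rank $n-1$. Applying (18) with $U=\mathbb R^n$ gives
$$\ker x\subset\ker(\bar b-(n-1)\alpha)\subset v^\perp,$$
which contradicts the nonsingularity of $x_{v^\perp}$. ∎

### Proof of Theorem 2

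By Theorem 1(a), we may assume (Sub) and (Mom). Then $B_{jj}<0$, so each $\Psi_j$ is convex and positive on $(0,\infty)$.

The face $K_I$ is invariant under $e^{tB}$, contains $b$, and carries $m$. Let $u\in K^*$ have $u_i=0$ for all $i\in I$. By (5), the same coordinates of $\psi_t(u)$ vanish, and $\phi_t(u)=0$. Consequently,
$$P_t(x,K_I)=\lim_{a\to\infty}\exp\big(-\langle\psi_t(a1_{I^c}),x\rangle\big).\tag{19}$$
In particular, $K_I$ is invariant. Theorem 1(a), applied to the restricted process, shows that condition 2 is necessary.

The following extinction argument is the multitype form of Grey's criterion; compare [ChM]. By (3), $A(x)$ is diagonal with $j$th entry proportional to $x_j$, and $0\le\partial_iR_j\le B_{ij}$ for $i\ne j$. Hence
$$-\Psi_j(u_j)\le R_j(u)\le-\Psi_j(u_j)+C|u|_\infty.\tag{20}$$

Suppose condition 3 fails for some $j\notin I$. The lower bound in (20) shows that the $j$th coordinate of $\psi_t(a1_{I^c})$ tends to infinity with $a$. By (19), $P_t(e_j,K_I)=0$ for all $t$, whereas $P_t(0,K_I)=1$. So $X$ is not ergodic.

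Conversely, assume conditions 1–3. We first show that
$$P_t(x,K\setminus K_I)\le C|x|e^{-\lambda t}\qquad(t\ge1).\tag{21}$$
This is trivial if $I^c$ is empty. Otherwise let $\Psi=\min_{j\notin I}\Psi_j$. Condition 3 and the convexity of each $\Psi_j$ give $\int_1^\infty ds/\Psi(s)<\infty$ and $\Psi(s)/s\to\infty$. By (20), the function $g(t)=|\psi_t(a1_{I^c})|_\infty$ has right derivative at most $-\Psi(g)/2$ whenever $g$ exceeds a fixed constant. So $g(1)$ is bounded independently of $a$. The flow property, (5) and (19) now give (21).

If $I$ is empty, (21) finishes the proof with $\pi=\delta_0$. Otherwise, by the definition of $I$, the vector $-B^{-1}\bar b=\int_0^\infty e^{tB}\bar b\,dt$ is positive in every coordinate of $I$. Proposition 3 and Theorem 1(b) therefore give (4) on $K_I$, with $V=1+|x|^p$ for some $p\in(0,1]$. The Lyapunov bound $P_tV\le CV$ holds on all of $K$. By the Markov property and (21), for $t\ge1$,
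$$\|P_{2t}(x,\cdot)-\pi\|_{TV}\le P_t(x,K\setminus K_I)+Ce^{-ct}P_tV(x)\le C(1+|x|)e^{-c't}.\qquad∎$$
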